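# Inscribed affine-regular hexagons from the Borsuk–Ulam theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vrećica and Živaljević proved that every $C^1$ Jordan curve contains the vertices of an affine-regular hexagon, or six collinear points forming a limit of such hexagons. We deduce this from the Borsuk–Ulam theorem and one quadratic identity. The proof does not deform the curve or count solutions, and it works for all locally monotone curves. The same argument gives inscribed squares in plane curves and inscribed rhombi in space curves in a few more lines.

## 1. Introduction

A hexagon is *affine-regular* if it is the image of a regular hexagon under an affine automorphism of the plane. Equivalently, its consecutive vertices are

$$
c+u,\quad c+u+v,\quad c+v,\quad c-u,\quad c-u-v,\quad c-v, \tag{1}
$$

where $u,v$ are linearly independent over $\mathbb R$.

### Previous results

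Every closed convex curve inscribes an affine-regular hexagon (Besicovitch [3]). Grünbaum [5, p. 85] conjectured the same for every Jordan curve. Vrećica and Živaljević [12] proved the following.

> Every $C^1$-smooth simple closed plane curve contains either the vertices of an affine-regular hexagon, or six collinear points which are the limit of a sequence of affine-regular hexagons.

Here $C^1$-smooth includes the condition that the derivative never vanishes. I know of no other published proof of this theorem. Greene and Lobb [4] list Grünbaum's conjecture itself as unsolved and refer to [12].

The proof in [12] has four stages:

1. Extend a rescaled test map to the Fulton–MacPherson compactification of a configuration space.
2. Deform the curve through embeddings, to show that the equivariant homotopy class on the boundary does not depend on the curve.
3. Use equivariant obstruction theory and Poincaré duality to reduce the problem to a count modulo 2.
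4. Count the hexagons in a model curve, checking transversality with a $6\times6$ Jacobian.

One could avoid the compactification by using Shnirelman's bordism argument, presented for squares in [9, §2.2]. That route still needs a deformation of the curve, transversality, and a count on a model curve.

### The result

Let $\mathbb T=\mathbb R/\mathbb Z$. A simple closed curve is a continuous injection $\gamma:\mathbb T\to\mathbb R^d$. Following Stromquist [11], call $\gamma$ *locally monotone* if every point of $\mathbb T$ lies in an open arc on which $\ell\circ\gamma$ is strictly increasing for some linear functional $\ell$. Every $C^1$-smooth curve is locally monotone: near $s$, take $\ell=\langle\,\cdot\,,\gamma'(s)\rangle$.

**Theorem 1.** *Every locally monotone simple closed plane curve contains six distinct points of the form (1), for some $c,u,v\in\mathbb R^2$. They occur along the curve in the cyclic order listed.*

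This contains the theorem of [12]. If $u,v$ are independent, the hexagon is affine-regular. If they are dependent, the six points are collinear, and perturbing $u,v$ to independent vectors exhibits them as a limit of affine-regular hexagons. As in [12], the collinear alternative is retained. Nothing is claimed for arbitrary Jordan curves.

### What is new

The contribution is the proof, which uses none of the four stages above. Beyond elementary compactness, it relies on two textbook theorems.

* **Borsuk–Ulam** (see [8]). Every continuous odd map from the unit sphere of a norm on $\mathbb R^{n+1}$ to $\mathbb R^n$ has a zero.
* **Tietze.** Every continuous map from a closed subset of a metric space to $\mathbb R^k$ extends continuously to the whole space.

We regard points of a sphere as signed partitions of an interval. This is the standard device in proofs of the Hobby–Rice and necklace-splitting theorems [6, 10, 1]. Aslam, Chen, Frick, Saloff-Coste, Setiabrata and Thomas [2] applied it to closed curves. They found parallelograms by balancing $\gamma$, and rectangles by balancing $(\gamma,|\gamma|^2)$, with one further equation preventing degeneration.

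We add two ideas.

* In Lemma 2, the remaining equations need to be defined only on balanced tuples, and no equation is spent on preventing degeneration.
* Balancing $(\gamma,\gamma^2)$, with the *complex* square, forces the three ratios of opposite sides of a hexagon to equal a single complex number $q\neq1$. The hexagon has the form (1) when $q=-1$.

## 2. Two lemmas

A *tuple* will mean a sequence $t=(t_1,\dots,t_k)$ of distinct points of $\mathbb T$ in positive cyclic order, where $k\ge2$ is even. Indices are read modulo $k$, and tuples of length $k$ carry the topology of $\mathbb T^k$. Write

$$\sigma t=(t_2,\dots,t_k,t_1),$$

and let $a(t)$ be the total length of the arcs $(t_1,t_2),(t_3,t_4),\dots,(t_{k-1},t_k)$ of $\mathbb T$.

Given $f:\mathbb T\to\mathbb R^m$, call $t$ *$f$-balanced* if

$$\sum_{i=1}^k(-1)^i f(t_i)=0 .$$

The shift $\sigma$ preserves this condition.

**Lemma 2.** *Let $n>m$ with $n$ even, and let $f:\mathbb T\to\mathbb R^m$ be continuous. Let $B$ be the set of $f$-balanced tuples of length $n$, and let $h:B\to\mathbb R^{n-m}$ be continuous. Suppose that:*

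*(i) no tuple of length less than $n$ is $f$-balanced;*

*(ii) $h(\sigma t)=-h(t)$ for all $t\in B$;*

*(iii) there is $w\ne0$ such that $h(t^\nu)\to w$ for every sequence $t^\nu\in B$ with $a(t^\nu)\to0$.*

*Then there is $t\in B$ with $h(t)=0$.*

*Proof.* Let $S=\{y\in\mathbb R^{n+1}:\sum_j|y_j|=1\}$. For $y\in S$, put $s_0=0$ and $s_j=|y_1|+\dots+|y_j|$. Give each nonempty interval $(s_{j-1},s_j)$ the sign of $y_j$, and set

$$F(y)=\sum_{j=1}^{n+1}\operatorname{sgn}(y_j)\,\bigl(f(s_j)-f(s_{j-1})\bigr).$$

The map $F$ is odd. It is continuous because its $j$th term tends to $0$ as $y_j\to0$. So $Z=F^{-1}(0)$ is closed, and $Z=-Z$.

View the signed intervals as arcs of $\mathbb T$. The number $k$ of sign changes around $\mathbb T$ is even and at most $n+1$, hence at most $n$. If $k>0$, list the sign changes as a tuple $t$ for which the arc $(t_1,t_2)$ is positive. Telescoping gives

$$F(y)=2\sum_{i=1}^k(-1)^if(t_i).$$

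By (i), every $y\in Z$ therefore has either $k=0$, or $k=n$ and $t\in B$. Define $H:Z\to\mathbb R^{n-m}$ by

$$
H(y)=\begin{cases}
h(t)&\text{if } k=n,\\
w&\text{if all arcs are negative},\\
-w&\text{if all arcs are positive}.
\end{cases}
$$

The tuple $t$ is determined up to powers of $\sigma^2$, and replacing $y$ by $-y$ replaces $t$ by $\sigma t$. By (ii), $H$ is well defined and odd.

To see that $H$ is continuous, let $y^\nu\to y$ in $Z$.

* Suppose $y$ has $n$ sign changes $t_1,\dots,t_n$. Fix a small $\varepsilon>0$. For large $\nu$, the signs given by $y^\nu$ and $y$ agree at all the points $t_i\pm\varepsilon$. So $y^\nu$ has a sign change within $\varepsilon$ of each $t_i$. Since it has at most $n$ sign changes, there is exactly one near each $t_i$, in the same direction, and there are no others. Thus the tuples of $y^\nu$ can be labelled so that $t^\nu\to t$, and $H(y^\nu)\to H(y)$.
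* Suppose all arcs of $y$ are negative. Then the total length $\sum_j\max(y_j^\nu,0)$ of the positive arcs of $y^\nu$ tends to $0$. For large $\nu$, either this length is $0$ and $H(y^\nu)=w$, or it is $a(t^\nu)$ and $H(y^\nu)=h(t^\nu)$. By (iii), $H(y^\nu)\to w=H(y)$. The case where all arcs are positive follows by oddness.

By Tietze's theorem, $H$ extends to a continuous map $G:S\to\mathbb R^{n-m}$. By the Borsuk–Ulam theorem, the odd map

$$y\longmapsto\bigl(F(y),\;G(y)-G(-y)\bigr)\in\mathbb R^n$$

has a zero $y$. Then $y\in Z$ and $2H(y)=0$. Since $w\neq0$, we have $k=n$ and $h(t)=0$. ∎

For a curve $\gamma$ and a tuple $t$, write

$$x_i=\gamma(t_i),\qquad e_i=x_{i+1}-x_i$$

for the vertices and sides of the inscribed polygon. The $x_i$ are distinct, so every $e_i$ is nonzero. The next lemma is our only use of local monotonicity. As in [11], its role is to exclude small polygons.

**Lemma 3.** *If $\gamma:\mathbb T\to\mathbb R^d$ is a locally monotone simple closed curve, there is $\delta>0$ such that every $\gamma$-balanced tuple satisfies $\sum_i|e_i|\ge\delta$.*

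*Proof.* Cover $\mathbb T$ by open arcs $I$ as in the definition of local monotonicity. Since $\gamma$ is a homeomorphism onto its compact image, the sets $\gamma(I)$ form an open cover of that image. Let $\delta$ be a Lebesgue number of this cover.

If a balanced tuple has $\sum_i|e_i|<\delta$, then all its points lie in one arc $I$. After a cyclic shift, $t_1<\dots<t_k$ along $I$. The functional $\ell$ belonging to $I$ then gives

$$0=\ell\Bigl(\sum_i(-1)^ix_i\Bigr)=\sum_{j=1}^{k/2}\bigl(\ell(x_{2j})-\ell(x_{2j-1})\bigr)>0,$$

a contradiction. ∎

## 3. Proof of Theorem 1

Identify the plane with $\mathbb C$. We apply Lemma 2 with $n=6$, $m=4$ and

$$f=(\gamma,\gamma^2):\mathbb T\to\mathbb C^2 .$$

**Condition (i).** A balanced pair would have $x_1=x_2$. A balanced quadruple would have $x_1+x_3=x_2+x_4$ and $x_1^2+x_3^2=x_2^2+x_4^2$. The pairs $\{x_1,x_3\}$ and $\{x_2,x_4\}$ would then have the same sum and product, and so would coincide. Both cases contradict the distinctness of the $x_i$.

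**The function $h$.** Let $t\in B$. The equation $\sum(-1)^ix_i=0$, together with $\sum e_i=0$, says that

$$e_1+e_3+e_5=0=e_2+e_4+e_6. \tag{2}$$

Using (2), the equation $\sum(-1)^ix_i^2=0$ becomes

$$
\begin{aligned}
0&=e_1(x_1+x_2)+e_3(x_3+x_4)+e_5(x_5+x_6)\\
&=e_1(x_1+x_2-x_5-x_6)-e_3(x_5+x_6-x_3-x_4)\\
&=e_1(e_5+2e_6+e_1)-e_3(e_3+2e_4+e_5)\\
&=2(e_1e_6-e_3e_4).
\end{aligned}
$$

Put $q=q(t)=e_1/e_4$. This identity and (2) give

$$e_1=qe_4,\qquad e_3=qe_6,\qquad e_5=qe_2. \tag{3}$$

Moreover $q\ne1$, because

$$0\neq x_4-x_1=e_1+e_2+e_3=e_2-e_5=(1-q)e_2 .$$

Hence

$$h=\frac{1+q}{1-q}$$

is a continuous map $B\to\mathbb C=\mathbb R^2$.

**Condition (ii).** By (3), $q(\sigma t)=e_2/e_5=1/q(t)$. Therefore $h(\sigma t)=-h(t)$.

**Condition (iii).** If $a(t)\to0$ along a sequence in $B$, then $e_1,e_3,e_5\to0$ by uniform continuity of $\gamma$. By Lemma 3, eventually $|e_2|+|e_4|+|e_6|\ge\delta/2$. So (3) gives

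$$|q|=\frac{|e_1|+|e_3|+|e_5|}{|e_2|+|e_4|+|e_6|}\longrightarrow0,$$

and $h\to1$.

**Conclusion.** Lemma 2 gives $t\in B$ with $h(t)=0$, that is, $q=-1$. Put $u=e_5$, $v=e_1$ and $c=x_1-u$. By (2) and (3),

$$(e_1,\dots,e_6)=(v,\;-u,\;-u-v,\;-v,\;u,\;u+v).$$

So the distinct, cyclically ordered points $x_1,\dots,x_6$ are exactly the points (1). ∎

## 4. Squares and rhombi

The paper [12] also reproves two earlier theorems by its method: Stromquist's theorem on squares [11] and Makeev's theorem on rhombi in smooth space curves [7]. Both follow from our two lemmas.

**Theorem 4.** *Every locally monotone simple closed curve in $\mathbb R^2$ inscribes a square. Every locally monotone simple closed curve in $\mathbb R^3$ inscribes a nondegenerate planar rhombus.*

*Proof.* We apply Lemma 2 with $n=4$ and $f=\gamma$. Condition (i) holds because $\gamma$ is injective. A balanced quadruple is a parallelogram: $e_3=-e_1$ and $e_4=-e_2$. Define

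$$h_1=\frac{|e_2|^2-|e_1|^2}{|e_1|^2+|e_2|^2},\qquad h_2=\frac{\langle e_1,e_2\rangle}{|e_1|^2+|e_2|^2}.$$

The shift sends $(e_1,e_2)$ to $(e_2,-e_1)$, so it negates both functions. If $a(t)\to0$, then $e_1\to0$, while $|e_1|+|e_2|\ge\delta/2$ by Lemma 3. Hence $(h_1,h_2)\to(1,0)$.

In $\mathbb R^2$, take $h=(h_1,h_2)$. A zero of $h$ is a square.

In $\mathbb R^3$, take $h=h_1$. A zero of $h$ is a parallelogram with equal sides. If it were collinear, then $e_2=\pm e_1$, which would give $x_2=x_4$ or $x_1=x_3$. So it is a nondegenerate rhombus. ∎
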